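# Canard interval mappings and chaos throughout the bursting range of the FitzHugh–Nagumo–Rinzel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an explicit limit of the voltage return mapping of the FitzHugh–Nagumo–Rinzel model when both slow rates are small. We use it to prove that chaos is not confined to the transitions between activity types. For every value of the control parameter between $c_-=-49/48$ and an explicit value $c_+\approx-0.628$, the flow has a topological horseshoe whose number of symbols grows without bound. The entropy per oscillation is asymptotically at least $\log2$ on this whole range, and at least $\log4$ on part of it. Below $c_-$ the equilibrium attracts every solution.

## 1 Introduction

Elliptic bursting, in which spike trains alternate with subthreshold oscillations, occurs in neurons and in chemical oscillators. The FitzHugh–Nagumo–Rinzel model [2] is its standard example. Slow–fast dissection describes regular bursts well [3], but it does not describe the canard orbits that separate one firing pattern from another.

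Wojcik and Shilnikov [1] studied the transitions in this model by computing a family of one-dimensional voltage mappings. They found chaos near the two ends of the bursting range, and estimated the entropy of one mapping as $0.607$ from its kneading sequence. These mappings are numerical approximations, so they do not establish chaos in the flow. Later studies of the model's complex dynamics [4, 5] are also numerical on this point.

Horseshoes have been established in related settings: square-wave bursters near the transition to tonic spiking [6], the forced van der Pol equation [7], and model return mappings near a saddle-focus [8]. Chaotic canards were obtained by topological degree in [9]. The mechanism used here involves secondary canards. Guckenheimer and Haiduc [10] showed that their number at a folded node is unbounded. Krupa, Popović and Kopell [11] built an interval mapping from them in a three-time-scale system, which is the closest earlier reduction. We know of no earlier proof of chaos in the present model.

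We work directly with the three-dimensional flow, in the limit of small rates specified in Section 2, and obtain the following.

- The voltage mapping has an explicit limit (Section 3).
- Throughout the bursting range, arbitrary sequences from an explicit list of firing patterns are realized by solutions (Theorem 1).
- The lower end of that range is sharp (Proposition 1).
- An explicit polynomial bounds the entropy per oscillation from below, and the entropy per unit of slow time tends to infinity (Theorem 2).

## 2 FitzHugh–Nagumo–Rinzel model

The model is
$$
v'=v-\tfrac13v^3-w+y+I,\qquad w'=\delta(0.7+v-bw),\qquad y'=\mu(c-y-v), \tag{1}
$$
with $b=0.8$ and $I=0.3125$ as in [1]. Changing $I$ only translates $c$. Let $0<\mu<\delta<1$, and put
$$
k=\mu/\delta,\qquad \nu=k/\sqrt\delta+\sqrt{\delta\log(1/k)} .
$$
Our only smallness assumption is on $\nu$. It says that $\delta$ is small, that $\mu\ll\delta^{3/2}$, and that $\mu$ is not exponentially small in $1/\delta$. It covers $\mu=\kappa\delta^r$ for any $\kappa>0$ and $r>3/2$. For small $\nu$,
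$$k+\delta\le\nu\sqrt\delta,\qquad \delta\le\nu^2,\qquad \log(1/\delta)\le2\log(1/k).$$
The letters $C$ and $\beta$ denote positive constants independent of $\delta$, $\mu$ and the orbit. The symbol $o(1)$ refers to $\nu\to0$, uniformly over the orbits considered.

Introduce the slow time $\tau=\delta t$ and
$$
x=v+1,\quad U=w-y-I+\tfrac23,\quad Z=-\tfrac1{60}-k(c+1)-(b-k)y,\quad \gamma=c+\tfrac{49}{48}.
$$
With $F(x)=x^2-x^3/3$, system (1) becomes
$$
\delta\dot x=F(x)-U,\qquad \dot U=(1+k)x-bU+Z,\qquad \dot Z=k\,[(b-k)x-b\gamma-Z]. \tag{2}
$$
Put $q=1-bx+bx^2/3\ge2/5$, $Q=x-bF=xq$, $Q_k=Q+kx$ and $p=\dot x$. Then
$$
\delta\dot p=(F'-b\delta)p-Q_k-Z, \tag{3}
$$
$$
\frac{d}{d\tau}(U-b\delta x)=Q_k+Z. \tag{4}
$$

At $\delta=k=Z=0$ the slow motion lies on the cubic $U=F(x)$, with $d\tau=F'\,dx/Q=(2-x)\,dx/q$. It passes through the fold $x=0$ onto the repelling branch $0<x<2$.

We label the singular cycles by the maximum $M\in[0,3]$ of $x$. Define $s\in[0,2]$ and $\ell=\ell(M)\le0$ by $F(s)=F(M)$ and $F(\ell)=F(\min(M,2))$.

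- For $M\le2$ the cycle moves slowly from $\ell$ to $s=M$ and jumps back.
- For $M>2$ it moves slowly from $\ell=-1$ to $s$, jumps to $M$, moves slowly to $2$, and jumps back.

Thus $M=0$ is a vanishing oscillation, $0<M<3$ is a canard, and $M=3$ is a spike. The time integral over a cycle is
$$
\oint_M f=\Big(\int_\ell^{s}+\int_{\max(M,2)}^{2}\Big)f(x)\,\frac{2-x}{q(x)}\,dx .
$$
Define the period, the drift, and the drift of a spike by
$$
T(M)=\oint_M1,\qquad G(M)=b\oint_M(x-\gamma),\qquad R=G(3).
$$
We extend $T$, $G$ and $\ell$ as constants for $M>3$.

These integrals are elementary. Set $\omega=\sqrt{3/2}$ and
$$a(x)=\omega^{-1}\arctan\frac{x-3/2}{\omega},\qquad \lambda(x)=\tfrac12\log\big((x-\tfrac32)^2+\omega^2\big).$$
Then $(2-x)/q$ has primitive $\frac{15}4(\frac a2-\lambda)$, and $x(2-x)/q$ has primitive $\frac{15}4(\frac{9a}4-\lambda-x)$. For the mean $\bar x(M)=T(M)^{-1}\oint_Mx$ this gives, rounded,
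$$
\bar x(2)=0.372,\qquad \bar x(1+\sqrt3)=0.304,\qquad \bar x(3)=0.393,\qquad T(2)=5.09. \tag{5}
$$
We set
$$
c_-=-\tfrac{49}{48},\qquad c_+=\bar x(3)-\tfrac{49}{48}\approx-0.628 .
$$
The *bursting range* $c_-<c<c_+$ is the range in which $\gamma>0$ and $R>0$. There rest lowers $Z$ toward the spiking threshold, and spikes raise it back. Unless stated otherwise, $c$ is fixed in this range.

## 3 Voltage interval mappings

We first locate the threshold.

**Lemma 1.** There are a number $Z_c=O(\delta)$ and a function $p_c$ on $[-2,1]$, with $\beta\le p_c\le C$, such that
$$\delta p_cp_c'=(F'-b\delta)p_c-Q_k-Z_c .$$

*Proof.* Let $p_0=(q+k)/(2-x)$, so that $F'p_0=Q_k$. For $p=p_0+e$ and constant $Z$, the equation reads
$$
e'=\frac{F'}{\delta p}\,e-g,\qquad g=\frac{Z}{\delta p}+p_0'+b .
$$
In the two denominators, truncate $e$ to the interval $|e|\le\frac12\min p_0$. Solve from $x=-2$ and from $x=1$ toward $x=0$, with zero initial values.

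In both directions the kernel in the variation of constants formula is positive and at most $\exp(-\beta(x-u)^2/\delta)$. Hence $|e|\le C(1+|Z|/\delta)\sqrt\delta$.

For $Z=\pm C'\delta$ with $C'$ large, $g$ has the sign $\pm$. The left solution then has the sign $\mp$ at $0$, and the right solution has the sign $\pm$. So the two solutions match for an intermediate value $Z_c$. Since $e=O(\sqrt\delta)$, the truncation is inactive. ∎

Put $D=Z-Z_c$ and fix $L>0$. Multiply the right side of the $Z$-equation by a smooth cutoff with values in $[0,1]$, equal to $1$ for $|D|\le Lk$ and to $0$ for $|D|\ge(L+1)k$. This does not affect (3) or (4). The orbits we construct will stay where the cutoff equals $1$.

For small $\nu$ the box
$$
\Omega=\{-2\le x\le4,\ -3\le U\le6,\ |D|\le(L+1)k\}
$$
is forward invariant, as the signs of the field on its faces show. In $\Omega$ we have $Z=O(k+\delta)$ and $|\dot Z|\le4k$. Also $\dot Z\le0$ wherever $x\le\gamma/2$.

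A *turn* is the part of an orbit between consecutive minima of $x$. Let $z_n$ be the $n$-th minimum, $x_n$ its $x$-coordinate, and $M_n$ the following maximum of $x$. Write $z_{n+1}=\Pi z_n$. Let $\zeta_n$ be the value of $D/k$ when $x$ rises through $0$ in turn $n$.

**Lemma 2.** There is $\theta_0>0$ such that, for small $\nu$, the following holds during the first $\theta_0/\nu$ turns of any orbit starting in $\Omega$ with $p=0$ and $x\le-2\sqrt\delta$.

- The extrema are nondegenerate, with $x_n\le-\sqrt\delta$ and $M_n\ge\sqrt\delta$.
- A monotone piece on which $x$ changes by $\Delta$ lasts at most $20\Delta+2\sqrt\delta$.
- The quantities $z_n$, $M_n$, $\zeta_n$ depend continuously on $z_0$.

*Proof.* We use the classical first integral of the canard problem [12],
$$H=(1-2p)\exp(2p-2x^2/\delta).$$
Suppose $H<e^{-2}$. Then $p=0$ implies $|x|>\sqrt\delta$, and $|p|\le1/20$ implies $|x|\ge\sqrt\delta/2$.

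In (3) we have $|F'|\le4|x|$, $|Q_k|\ge2|x|/5$ and $Z=o(\sqrt\delta)$. So in the strip $|p|\le1/20$, the derivative $\dot p$ has the sign of $-x$, and $|\dot p|\ge1/(20\sqrt\delta)$. The orbit therefore crosses each half of the strip in time at most $\sqrt\delta$, upward if $x<0$ and downward if $x>0$. Outside the strip $|\dot x|>1/20$. All assertions follow as long as $H<e^{-2}$.

Initially $H\le e^{-8}$. To reach $H=e^{-2}$, the orbit must cross the annulus $e^{-3}\le H\le e^{-2}$, which is compact in the variables $(X,p)$, where $X=x/\sqrt\delta$. There, in the time $\tau/\sqrt\delta$,
$$X'=p,\qquad p'=X(2p-1)+O(\nu),$$
so $H'=O(\nu)$. The crossing thus takes $\tau$-time at least $\beta\sqrt\delta/\nu$. Each monotone piece in the annulus lasts $O(\sqrt\delta)$, so at least $\theta_0/\nu$ turns occur first. ∎

In particular a turn lasts at most $250$, and changes $D/k$ by at most $1000$. The next two lemmas concern the turns covered by Lemma 2. On the surface $p=0$ we use the coordinates $x$ and
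$$
\xi=\frac Dk+b\int_x^0(u-\gamma)\frac{2-u}{q(u)}\,du .
$$

**Lemma 3.** We have $M_n\le3+o(1)$, $x_{n+1}=\ell(M_n)+o(1)$, and
$$
\beta M_n\le|x_{n+1}|\le CM_n,\qquad |\zeta_{n+1}-\zeta_n|\le CM_n. \tag{6}
$$
The time between the upward crossings of $x=0$ in turns $n$ and $n+1$ is $T(M_n)+o(1)$. If the cutoff is inactive on the pieces of orbit concerned, then
$$
\zeta_n=\xi(z_n)+o(1),\qquad \zeta_{n+1}=\zeta_n+G(M_n)+o(1). \tag{7}
$$

*Proof.* Write $M=M_n$, and regard $U$ as a function of $x$ on each monotone phase. Call a point *near* if $|F-U|\le\sqrt\delta$. Extrema of $x$ are near. We use two facts.

(A) At points that are not near, $|dU/dx|=\delta|\dot U|/|F-U|\le C\sqrt\delta$.

(B) By (4), up to an error $O(k+\delta)$ per turn, $U$ increases in time where $x\ge0$ and decreases where $x\le0$.

We claim that, up to $O(\sqrt\delta)$,
$$
U_{\rm rise}=\begin{cases}F(x),&x\le0,\\ \min(F(x),F(M)),&x\ge0,\end{cases}
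\qquad
U_{\rm fall}=\begin{cases}\max_{[x,M]}F,&x\ge0,\\ F(\min(M,2)),&x\le0.\end{cases} \tag{8}
$$
All inequalities in the next two paragraphs hold up to this error.

On the rise, $U\le F(x)$. For $x\le0$, let $x'\le x$ be the last near point. Then (A) gives $U\ge F(x')\ge F(x)$. For $x\ge0$, (B) gives $U\le F(M)$. Using the next near point $x'\in[x,M]$, we get $U\ge F(x')\ge\min(F(x),F(M))$.

On the fall, $U\ge F(x)$. For $x\ge0$, (A) applied from the last near point gives $U\le\max_{[x,M]}F$, and (B) gives the reverse inequality. For $x\le0$, (B) gives $U\le U(0)$. By (A), $U=U(0)$ up to the first near point $x'\le0$. After it, $U\ge F(x)\ge F(x')\ge U(0)$. This proves (8).

Evaluating (8) at $x=0$ on the rise gives $F(M)\ge-C\sqrt\delta$, so $M\le3+o(1)$. Evaluating it at the end of the fall gives $x_{n+1}=\ell(M)+o(1)$.

Let $f$ be smooth. On a monotone piece with $|x|\ge\sigma$, (4) gives
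$$\int f\,d\tau=\int\frac fQ\,d(U-b\delta x)+O\big((k+\delta)/\sigma\big).$$
Integration by parts lets us replace $U$ by the profile (8), with error $O(\sqrt\delta/\sigma^2)$. The time spent in $|x|\le\sigma$ is $O(\sigma+\sqrt\delta)$ by Lemma 2. Let $\sigma\to0$ slowly. Then $\int f\,d\tau$ equals, up to $o(1)$, the integral of $fF'/Q$ over those parts where the profile coincides with $F$. Taking $f=1$ and $f=b(x-\gamma)$ proves the time estimate and (7).

For (6), put $m=|x_{n+1}|$. If $M\ge2$, then $m=1+o(1)$. If $M\le2$, integrate (4) over the fall. It spends time at most $22M$ in $x\ge0$ and at most $22m$ in $x\le0$. Since $m,M\ge\sqrt\delta$,
$$
-Cm^2-o(1)M^2\le F(x_{n+1})-F(M)\le CM^2+o(1)m^2 .
$$
Here $F(x_{n+1})$ is comparable to $m^2$ and $F(M)$ to $M^2$. Hence $m$ is comparable to $M$. The time between the two crossings is then $O(M)$, which gives the second estimate in (6). ∎

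**Lemma 4.** For each $\alpha>0$ there is $C_1$ such that, for small $\nu$:

(i) if $\zeta_n\ge\alpha$, then $M_n\le C_1\nu$;

(ii) if $\zeta_n\le-\alpha$ and $x_n\le-C_1\nu$, then $M_n=3+o(1)$.

*Proof.* Consider the rising phase, and put $d=p-p_c(x)$ for $x\le1$. By (3) and Lemma 1,
$$
\delta\dot d=A(x)\,d-D,\qquad A=(Q_k+Z_c)/p_c. \tag{9}
$$
For $|x|\ge\sqrt\delta$, $A$ has the sign of $x$ and $|A|\ge\beta|x|$. For $|x|\le\sqrt\delta$, $A=O(\sqrt\delta)$.

By Lemma 2 there is $\sigma=\sigma(\alpha)\le1$ such that, for $|x|\le\sigma$, $D$ has the sign of $\zeta_n$ and $|D|\ge\alpha k/2$. We first show that $d$ and $-D$ have the same sign for $\sqrt\delta\le x\le\min(M_n,\sigma)$.

In case (i), $D>0$ from the minimum onward, because $\dot Z\le0$ for $x\le0$. Initially $d=-p_c<0$, and (9) prevents $d$ from reaching zero.

In case (ii), start at $x_a=\max(x_n,-\sigma)$. From there on, (9) shows that once $d\ge0$, it stays so. Suppose that $d<0$ on all of $[x_a,\sqrt\delta]$. Then $p\le C$ and $|d|\le C$ there, so $d\tau\ge dx/C$. By (9), at $x=-\sqrt\delta$,
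$$|d|\le C\exp\big(-\beta(x_a^2-\delta)/\delta\big)\le k,$$
provided $C_1$ is large. On $|x|\le\sqrt\delta$ we then have $\delta\,\frac{d}{d\tau}|d|\le-\alpha k/4$, for a time at least $\beta\sqrt\delta$. This lowers $|d|$ by more than $k$, a contradiction.

In both cases (9) now gives, for $\sqrt\delta\le x\le\min(M_n,\sigma)$,
$$
\delta\,(C+|d|)\,\frac{d|d|}{dx}\ge\beta x\,(|d|+k).
$$
Separating variables,
$$\delta|d|+C\delta\log(1+|d|/k)\ge\beta(x^2-\delta).$$
In $\Omega$ we have $|d|\le C/\delta$, so the logarithmic term is $O(\nu^2)$. Therefore
$$
\delta|d|\ge\beta x^2-C\nu^2. \tag{10}
$$

In case (i), $|d|\le p_c\le C$. So (10) gives $\min(M_n,\sigma)\le C\nu$, as required.

In case (ii), $p\ge p_c>0$, so $M_n>\sigma$. For any fixed $\sigma'\in(0,\sigma]$, (10) bounds $F-U=\delta p$ below at $x=\sigma'$ by a positive constant. By (8), $F(M_n)<F(\sigma')$, and hence $M_n>2$. Since $\sigma'$ is arbitrary and $M_n\le3+o(1)$, we get $M_n=3+o(1)$. ∎

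Lemmas 3 and 4 identify the limiting interval mapping:
$$
\zeta\mapsto\begin{cases}\zeta+R,&\zeta<0\quad(\text{a spike}),\\ G(M),\ \ 0\le M\le3,&\zeta=0\quad(\text{a cycle with maximum }M),\\ \zeta,&\zeta>0\quad(\text{a small oscillation}).\end{cases} \tag{11}
$$
The first branch applies unless the preceding minimum is within $O(\nu)$ of the fold. The value of the mapping on its vertical segment is determined by the voltage maximum $M-1$.

## 4 Qualitative analysis of mappings

### 4.1 The onset of bursting

Differentiating the integrals of Section 2 gives
$$
T'(M)=F'(M)\Big(\frac1{Q(s)}-\frac1{Q(x^*)}\Big),\qquad G'(M)=b\,(bF(M)-\gamma)\,T'(M),
$$
where $x^*=\ell$ for $M<2$ and $x^*=M$ for $M>2$. The bracket in $T'$ is positive. So $T$ increases on $(0,2)$ and decreases on $(2,3)$. Starting from $G(0)=0$, the function $G$ has four strictly monotone laps: down, up to $M=2$, down, and up to $R$.

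At $c=c_+$ we have $R=0$, and $G(2)<0$ by (5). Hence $G<0$ on $(0,3)$ for every $c\ge c_+$, and no canard has zero drift. For $c_-<c<c_+$, the function $G$ is negative near $0$ and positive at $3$, so such a canard exists. For comparison, [1] finds the onset of bursting near $c=-0.62$ when $\delta=0.08$ and $\mu=0.002$.

Call a pair $(M,i)$, with $0<M<3$ and an integer $i\ge0$, a **block** if $G+iR$ changes sign at $M$. Under (11), a canard with maximum $M$ followed by $i$ spikes returns exactly to the threshold. There are finitely many blocks, and at least one has $i=0$.

### 4.2 Mixed-mode oscillations

A **word** is a string
$$
W=\underbrace{0\cdots0}_{j}\;M\;\underbrace{3\cdots3}_{i},
$$
where $(M,i)$ is a block and $j\ge0$. Its length is $|W|=j+i+1$.

**Theorem 1.** Let $c_-<c<c_+$ and $\varepsilon>0$. There are $\theta,\nu_0>0$ with the following property. Let $\nu<\nu_0$ and $N=\lfloor\theta/\nu\rfloor$, and take any bi-infinite concatenation of words with $j\le N$. Then (1) has a bounded solution whose successive maxima of $v+1$ differ from the successive letters by at most $\varepsilon$. Every periodic concatenation is realized by a periodic solution.

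*Proof.* **Choice of constants.** Shrink $\varepsilon$ so that the intervals $[0,\varepsilon]$, $[3-\varepsilon,3+\varepsilon]$ and $J_M=[M-\varepsilon,M+\varepsilon]$, one for each block, are disjoint. We also require that $|G+iR|<R/2$ on $J_M$, with opposite signs at its ends.

Choose $0<\eta<\min(R,1)/10$ so that $|G+iR|>4\eta$ at all these ends. Choose $s_1>0$ so that $\ell\le-2s_1$ on every $J_M$. Define the rectangle
$$
B=\{p=0,\ -\tfrac32\le x\le-s_1,\ |\xi|\le\eta\}.
$$
Let $i_{\max}$ be the largest $i$ in a block, and fix $L>\max_B|D|/k+1000(i_{\max}+3)$.

With $C$ and $\beta$ from (6), choose $0<s_0\le\min(\varepsilon,\gamma/2)$ so that $Cs_0<\min(\eta/4,s_1)$. Then $G(s_0)<0$. Apply Lemma 4 with
$$\alpha=\min\big(\eta/2,\ |G(s_0)|/3\big).$$
Finally choose $\theta<\theta_0/2$ so that $CC_1(1+1/\beta)\theta\le\eta/4$. Call a turn *small* if $M_n\le s_0$.

**Step 1: small turns stay near the threshold.** Suppose that $z_0\in B$ and that turns $0,\dots,j-1$ are small, where $j\le N$. We claim that
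$$
-3\eta\le\zeta_j\le2\eta. \tag{12}
$$
By (7), $|\zeta_0|\le\eta+o(1)$. The sequence $\zeta_n$ does not increase over small turns, which gives the upper bound.

If $\zeta_j<-2\eta$, let $n$ be the first index with $\zeta_n<-2\eta$. By (6), $\zeta_n\ge-2\eta-Cs_0$. For $n<l<j$, turn $l$ is small although $\zeta_l\le-\alpha$. Lemma 4(ii) forces $|x_l|<C_1\nu$, so $M_{l-1}\le C_1\nu/\beta$. Summing (6),
$$\zeta_j\ge-2\eta-2Cs_0-NCC_1\nu/\beta\ge-3\eta .$$
This proves (12). By the choice of $L$, the cutoff is inactive on turns $0,\dots,j+i_{\max}+1$.

**Step 2: a canard after any number $j\le N$ of small turns.** A *crossing path* is a path in $B$ joining the sides $\xi=-\eta$ and $\xi=\eta$. Parametrize one by $u\in[0,1]$, in this direction.

At $u=1$, Lemma 4(i) and (6) give inductively
$$\zeta_n\ge\eta-o(1)-nCC_1\nu\ge\alpha,\qquad M_n\le C_1\nu<s_0\qquad(n\le N).$$

We claim that for each $j\le N$ there is $u_j$ such that turns $0,\dots,j-1$ are small on $[u_j,1]$ and $M_j(u_j)=3+o(1)$. For $j=0$ take $u_0=0$ and use Lemma 4(ii).

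Given $u_j$, let $u_{j+1}$ be the last parameter at which $M_j=s_0$. Turn $j$ is small on $[u_{j+1},1]$. At $u_{j+1}$, Lemma 4(i) gives $\zeta_j<\alpha$. Hence
$$\zeta_{j+1}\le\alpha+G(s_0)+o(1)\le-\alpha,\qquad |x_{j+1}|\ge\beta s_0\ge C_1\nu .$$
Lemma 4(ii) gives $M_{j+1}=3+o(1)$, proving the claim.

**Step 3: return across the rectangle.** Fix a block $(M,i)$. By Step 2, $[u_j,1]$ contains a subinterval on which $M_j$ stays in $J_M$ and passes from one end of $J_M$ to the other.

On this subinterval, induction on $l=1,\dots,i$, using (7), (12) and Lemma 4(ii), gives $x_{j+l}\le-s_1$,
$$
\zeta_{j+l}=\zeta_j+[G(M_j)+iR]-(i-l+1)R+o(1)\le-R/4, \tag{13}
$$
and $M_{j+l}=3+o(1)$. Consequently $-3/2\le x_{j+i+1}\le-s_1$, and
$$
\xi(z_{j+i+1})=\zeta_j+G(M_j)+iR+o(1).
$$
By (12), this exceeds $\eta$ at one end of the subinterval and is below $-\eta$ at the other.

For a word $W$ with $j\le N$, let $K_W$ consist of the points $z\in B$ such that $\Pi^{|W|}z\in B$ and the first $|W|$ maxima lie in $[0,s_0]$, $J_M$ and $[3-\varepsilon,3+\varepsilon]$, as prescribed by $W$. These sets are compact by Lemma 2, and pairwise disjoint. Put $\Psi=\Pi^{|W|}$ on $K_W$. By (6) and (13), no intermediate minimum lies in $B$, so $\Psi$ is the first return to $B$.

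We have proved that, for every $W$, each crossing path contains a subpath in $K_W$ whose $\Psi$-image is a crossing path.

**Step 4: orbits.** We use the fixed point theorem of Papini and Zanolin [13]:

> Let $K$ be a compact subset of a planar rectangle $B$, and let $\Phi:K\to B$ be continuous. Suppose that every path in $B$ joining two given opposite sides contains a subpath in $K$ whose image joins those sides. Then $\Phi$ has a fixed point in $K$.

The hypothesis is preserved under composition. So every periodic sequence of words is the itinerary of a periodic point of $\Psi$. Every other bi-infinite sequence is realized by a limit of these periodic orbits, by compactness. By Step 1 the cutoff is inactive along all these orbits, so they solve (1). ∎

A change of $c$ by $o(1)$ is absorbed in the errors in (7). The same words are therefore realized for all parameter values in a neighborhood of $c$ that does not depend on $\delta$ or $\mu$.

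### 4.3 Quiescence

**Proposition 1.** If $c<c_-$ and $\nu$ is small, every solution of (1) converges to the unique equilibrium.

*Proof.* Here $\gamma<0$, and no cutoff is used. The function $v^2+w^2/\delta+y^2/\mu$ decreases outside a bounded set, so forward orbits are bounded. Let $\mathcal A$ be an $\omega$-limit set, and put $\rho=\max_{\mathcal A}|v|$. Evaluating (1) at extrema of $w$, $y$ and $v$ on $\mathcal A$ gives
$$|w|\le(\rho+0.7)/b,\qquad |y|\le\rho+|c|,\qquad \rho^3/3-\rho\le\max_{\mathcal A}(|w|+|y|)+I.$$
So $\mathcal A$ is bounded uniformly in $\delta$ and $\mu$.

For fixed $\sigma>0$ and small $\delta$, no point of $\mathcal A$ satisfies
$$F\ge U+\sigma\quad\text{on }(-\infty,x]. \tag{14}$$
Otherwise $\dot x\ge\sigma/(2\delta)$ during a preceding time interval of fixed length, which contradicts the uniform bound.

At a point where $U$ is minimal on $\mathcal A$, we have $(1+k)x=bU_{\min}-Z$. If $x\le3$ there, the impossibility of (14) gives $U_{\min}\ge-o(1)$. Otherwise $bU_{\min}\ge3+Z_{\min}$.

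Now take a point where $(1+k)Z-k(b-k)U$ is minimal. There $Z=Z_{\min}+O(k)$, and the vanishing of the time derivative gives
$$b(b-k)U-(1+b)Z-(1+k)b\gamma=0.$$
Hence
$$(1+b)Z_{\min}\ge b|\gamma|+b\min(0,3+Z_{\min})-o(1),$$
which implies $Z_{\min}\ge|\gamma|/3$.

If $U_{\min}\le0$, then $x\le-|\gamma|/4$ at the point where $U$ is minimal, and (14) holds there. So $U>0$ on $\mathcal A$, and $\dot x<0$ wherever $x=0$ on $\mathcal A$. A point of $\mathcal A$ with $x\ge0$ would thus have $x\ge0$ throughout its past. By (4), $U-b\delta x$ would be unbounded along that past. Therefore $x<0$ on $\mathcal A$.

The equilibrium solves $Q(x_e)+bx_e=b\gamma$, so it is unique and $x_e<0$. For $V=(v-v_e)^2+(w-w_e)^2/\delta+(y-y_e)^2/\mu$,
$$
\tfrac12V'=(x-x_e)(F(x)-F(x_e))-b(w-w_e)^2-(y-y_e)^2 .
$$
Since $F$ decreases on $x<0$, this is negative on $\mathcal A$ except at the equilibrium. It vanishes where $V$ is maximal on $\mathcal A$. So $\mathcal A$ is the equilibrium. ∎

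## 5 Quantitative features of mappings: entropy

Let $n_i$ be the number of blocks with $i$ spikes. The role of the kneading series in [1] is played by the polynomial
$$
P(t)=1-t-\sum_{i\ge0}n_it^{i+1}.
$$
It has a unique zero $t^*\in(0,1)$. Put
$$
h(c)=\log(1/t^*),\qquad T_*=\min_{\text{blocks}}\big(T(M)+iT(3)\big).
$$
Since some block has $i=0$, we have $T_*\le T(2)<5.1$.

**Theorem 2.** Let $c_-<c<c_+$ and $\varepsilon>0$. For all sufficiently small $\nu$:

(a) The return mapping $\Pi$ between voltage minima of (1) has a compact invariant set with topological entropy at least $h(c)-\varepsilon$.

(b) The flow of (1) has a compact invariant set with topological entropy at least
$$\frac{\delta\log(1/\nu)}{T_*+\varepsilon}.$$

Moreover, $h(c)\ge\log2$ on the whole range, $h(c)\ge\log4$ for $-0.71\le c\le-0.66$, and $\liminf_{c\uparrow c_+}h(c)\ge\log3$.

*Proof.* Let $\Lambda$ be the compact set of points with a bi-infinite $\Psi$-orbit in $\bigcup K_W$.

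(a) The $\Pi$-orbits of $\Lambda$ form a compact invariant set. The intervals assigned to the letters are disjoint. So reading the maxima defines a continuous factor map from this set onto the subshift of all concatenations of words with $j\le N$.

A word is determined by its first nonzero letter and the position of that letter. Distinct sequences of words therefore give distinct strings. The generating function counting finite concatenations by length is $1/(1-S_N(t))$, where
$$
S_N(t)=(1+t+\dots+t^N)\sum_in_it^{i+1}.
$$
The entropy is thus at least $\log(1/t_N)$, where $S_N(t_N)=1$. As $\nu\to0$ we have $N\to\infty$ and $t_N\to t^*$.

(b) Use only the $N+1$ words ending in a block that attains $T_*$. On the corresponding subset of $\Lambda$, the entropy of $\Psi$ is at least $\log(N+1)$.

During small turns $\dot Z\le-kb\gamma/4$. By (12), the small turns of one word last at most $20\eta/(b\gamma)$ in total. By Lemma 3, the rest of the word lasts $T(M_j)+iT(3)+o(1)$. Here time is measured between upward crossings of $x=0$, which does not affect the mean return time.

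Take $J_M$ and $\eta$ small enough that each word lasts at most $T_*+\varepsilon/2$ in the time $\tau$. By Abramov's formula [14], the entropy of a suspension flow equals the entropy of the base divided by the mean return time. With the variational principle, the entropy in the original time is therefore at least
$$\frac{\delta\log(N+1)}{T_*+\varepsilon/2}.$$
Since $N+1\ge\theta/\nu$, (b) follows.

It remains to estimate $h$. From $n_0\ge1$ we get $P(t)\le1-2t$, so $h\ge\log2$.

For $-0.71\le c\le-0.66$, (5) gives $\bar x(1+\sqrt3)<\gamma<\bar x(2)$. Thus $G$ is negative near $0$, positive at $2$, negative at $1+\sqrt3$ and positive at $3$. Hence $n_0\ge3$, and $h\ge\log4$.

As $c\uparrow c_+$, we have $R\to0$, while $\min G$ stays below a negative constant. If $1\le i<|\min G|/R$, then $G+iR$ is positive at both ends of $[0,3]$ and negative in between, so $n_i\ge2$. Hence
$$P(t)\le1-2(t+t^2+\dots+t^{m+1})$$
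with $m\to\infty$. The zero of the right side tends to $1/3$. ∎

For example, if $\mu=\kappa\delta^2$, the entropy of the flow is at least $\frac1{11}\delta\log(1/\delta)$ for every $c$ in the bursting range, once $\delta$ is small enough.

## 6 Discussion

The chaos found in [1] was numerical, belonged to approximate interval mappings, and lay near the transitions. Theorems 1 and 2 concern the flow itself and cover the whole bursting range. Its small oscillations, canards and spikes can be combined freely, in words satisfying the balance condition $G(M)+iR=0$. The entropy of a unimodal mapping never exceeds $\log2$, so where $h(c)\ge\log4$ no unimodal reduction can capture the dynamics.

The results have three limits.

1. They are asymptotic. The constant $\nu_0$ is not evaluated, so the particular values $\delta=0.08$, $\mu=0.002$ are not certified.
2. The chaotic sets are not claimed to be attracting, and the entropy estimates are lower bounds. A stable periodic burst may coexist with them.
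3. The endpoint $c_-$ is sharp by Proposition 1. Beyond $c_+$ we have shown that the canards of zero drift disappear, but we have not proved that the entropy vanishes.
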